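\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Observation,sibling=theorem]{observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Advice}{\textnormal{\textsf{Find-Advice}}}
\newcommand{\Estimate}{\textnormal{\textsf{Estimate-$L_2$}}}

\title{A short proof of instance-optimal $L_2$-norm estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
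The collision probability $\|\mu\|_2^2$ of an unknown discrete distribution $\mu$ can be estimated without bias, and within a factor of $1\pm\eps$, from $O(1/(\eps\|\mu\|_2)+t_\mu/\eps^2)$ samples in expectation, where $t_\mu=\|\mu\|_3^3/\|\mu\|_2^4-1$. Adar (2026) proved this, answering a question of Batu, and showed that the bound is tight for every $\mu$. Adar's algorithm bounds $t_\mu$ by three different methods, according to the size of $\|\mu\|_2$.

We give an elementary proof of about two pages. To choose the sample size, our algorithm counts the collisions in two independent batches and squares the difference. One rule serves all distributions, and the third moment is never estimated. We also give short proofs of the matching lower bounds.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}

Two independent samples from a distribution $\mu$ are equal with probability $\|\mu\|_2^2$. The fraction of equal pairs in a batch of samples is therefore an unbiased estimate of $\|\mu\|_2^2$. This statistic is a standard tool in distribution testing, where it yields an optimal uniformity test \cite{DGPP16}. When nothing is known about $\mu$ or its domain, the difficulty is to decide how large the batch should be.

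Batu and Canonne \cite{BC17} sample until $\Theta(1/\eps^4)$ collisions have occurred, which gives relative error $\eps$ at an expected cost of $O(1/(\eps^2\|\mu\|_2))$. Sk\'orski's recent concentration bound \cite{Sko26} gives the same order of samples for a fixed batch, with a logarithmic dependence on the error probability. The variance of the collision count shows that a batch of size
\[
O\left(\frac{1}{\eps\|\mu\|_2}+\frac{t_\mu}{\eps^2}\right),
\qquad\text{where}\quad t_\mu=\frac{\|\mu\|_3^3}{\|\mu\|_2^4}-1,
\]
is enough, and this can be far smaller. At WoLA 2025, Batu asked whether an algorithm can achieve this cost without knowing $t_\mu$ (see \cite{Ada26}).

Adar \cite{Ada26} showed that it can, and we know of no other proof. The algorithm of \cite{Ada26} first computes an upper bound on $t_\mu$, called an advice. For this it classifies $\|\mu\|_2$ as small, medium or large, and checks the classification with a second test. The first two cases use different estimators of $\|\mu\|_3^3$. The third learns the heavy elements, conditions on them, and estimates sums of squares and cubes over the resulting finite domain. The analysis takes nine sections.

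We keep the plan of finding an advice and then counting collisions in a fresh batch, but replace the search for the advice by one formula. Let $M$ be the time of the first collision, and let $S$ and $S'$ be the collision counts of two fresh batches of size $m=\lceil M/\eps\rceil$. Our advice is the sample size
\[
N=m\left(1+\eps^2(S-S')^2\right).
\]
The size of the final batch is the sum of a constant number of independent copies of $N$. This proves the main theorem of \cite{Ada26}.

\begin{theorem}[Short form of Lemma \ref{lem:top}]\label{thm:main}
There is an algorithm that, given $0<\eps\le1$ and samples from an arbitrary discrete distribution $\mu$ over an unknown domain, returns an unbiased estimate of $\|\mu\|_2^2$ with the following guarantees.
\begin{itemize}
\item The estimate lies in $(1\pm\eps)\|\mu\|_2^2$ with probability at least $2/3$.
\item The expected number of samples is $O(1/(\eps\|\mu\|_2)+t_\mu/\eps^2)$.
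\end{itemize}
\end{theorem}

As in \cite{Ada26}, the estimate is non-negative, and error probability $\eta$ costs a factor of $O(1/\eta)$. If negative outputs are allowed, then $O(\log(1/\eta))$ suffices, still without bias (Observation \ref{obs:log}).

We also reprove the two lower bounds of \cite{Ada26}, which show that Theorem \ref{thm:main} is optimal on every instance.

\begin{theorem}[Short form of Lemmas \ref{lem:lba}, \ref{lem:lbb} and \ref{lem:lbest}]\label{thm:lower}
Let $\mu$ be a discrete distribution. For $0<\eps\le1/16$, telling $\mu$ apart from the distributions $\nu$ with $\bigl|\|\nu\|_2^2-\|\mu\|_2^2\bigr|\ge\eps\|\mu\|_2^2$ takes $\Omega(1/(\eps\|\mu\|_2)+t_\mu/\eps^2)$ expected samples on input $\mu$. For $0<\eps\le1/2$, the same bound holds for every $(1\pm\eps)$-estimator, biased or not.
\end{theorem}

Our tools are classical. Choosing a sample size from a pilot estimate of the variance goes back to Stein \cite{Ste45}. Dagum, Karp, Luby and Ross \cite{DKLR00} estimate the mean of a bounded variable in three stages that parallel ours: a rough estimate, a variance estimate from squared differences, and a final run. Hickernell, Jiang, Liu and Owen \cite{HJLO12} justify a pilot estimate under an assumed bound on the kurtosis. The first collision time is a known proxy for $1/\|\mu\|_2$ (see \cite{CP00,BMP26}). What we add is that a pilot estimate works for collision counts with no assumption on $\mu$. This follows from Hoeffding's decomposition \cite{Hoe48} and the Paley--Zygmund argument.

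\section{Preliminaries}

Throughout, $\mu$ is a distribution over a finite or countable set $\Omega$, and $\|\mu\|_r^r=\sum_x\mu(x)^r$. We write $(1\pm\eps)z$ for the interval $[(1-\eps)z,(1+\eps)z]$, and always assume $0<\eps\le1$. All hidden constants are absolute, and we do not optimize the explicit ones.

\paragraph{Collisions}
Let $X,X_1,X_2,\ldots$ be independent samples from $\mu$. The \emph{collision count} of a batch of size $m$ is $S_m=\sum_{1\le i<j\le m}\mathbf 1[X_i=X_j]$.

\paragraph{Parameters}
Put
\[
p=\|\mu\|_2^2,\qquad g(x)=\mu(x)-p,\qquad \sigma^2=\|\mu\|_3^3-p^2=t_\mu p^2 .
\]
Then $g(X)$ has mean $0$ and variance $\sigma^2$. Both $\mu(x)$ and $p$ lie in $[0,\sqrt p]$, so $|g|\le\sqrt p$. Also $\|\mu\|_3^3\le p^{3/2}$, so $t_\mu\le1/\sqrt p$. The target sample complexity is $a+b$, where
\begin{equation}\label{eq:ab}
a=\frac1{\eps\sqrt p}\quad\text{and}\quad b=\frac{t_\mu}{\eps^2},
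\qquad\text{so that}\qquad
\eps^2p=\frac1{a^2}\quad\text{and}\quad\eps^2\sigma^2=\frac b{a^4}.
\end{equation}

\paragraph{Divergence measures}
For the lower bounds, $\nu^q$ is the law of $q$ independent samples from $\nu$. If $\nu$ is itself random, then $\E[\nu^q]$ is the resulting mixture. The total-variation distance $\dtv$ is half of the $L_1$-distance, or equivalently the largest difference between the probabilities of an event. We write $\langle f,f'\rangle=\sum_x\mu(x)f(x)f'(x)$.

\section{Non-technical overview}

Section \ref{sec:overview} states the main lemmas. Sections \ref{sec:tools}--\ref{sec:advice} contain the whole proof of Theorem \ref{thm:main}. The remaining sections prove the lower bounds and can be read independently.

\paragraph{Upper bound}
The parameter $t_\mu$ matters only because it appears in the variance of the collision count, so we measure that variance directly. For independent counts $S$ and $S'$, the mean of $(S-S')^2$ is exactly twice the variance. Hence the advice is not too large on average.

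The danger is that the variance comes from rare events, so that $(S-S')^2$ is usually far below its mean. To rule this out, we split the count into a sum of independent terms, which carries the dependence on $t_\mu$, and a remainder. The same quantity, $m\sqrt p$, bounds each independent term and the standard deviation of the remainder. If the standard deviation of the sum is much larger than $m\sqrt p$, then the sum is made of many small terms. It then deviates by about that much with constant probability, and the remainder is too small to hide this. Otherwise $t_\mu$ is so small that $O(m)$ samples were enough to begin with.

\paragraph{Lower bound}
We perturb $\mu$ to $(1+f)\mu$, where $f$ has mean zero. For the $\Omega(a)$ bound, $f$ is made of random signs, as in \cite{Pan08,Ada26}. We subtract the mean of the signs, which avoids the pairing of elements of similar mass in \cite{Ada26}. For the $\Omega(b)$ bound we use Adar's choice, a multiple of $g$. One such perturbation suffices in place of four.

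\section{Technical overview}\label{sec:overview}

\subsection{Elementary tools}

The first lemma is Hoeffding's decomposition of the collision count. The variance bound that it gives is well known \cite{DGPP16,BC17}.

\begin{restatable}{lemma}{lemSplit}\label{lem:split}
For $m\ge2$, write $S_m=\binom m2p+L+R$, where $L=(m-1)\sum_{i=1}^m g(X_i)$. Then $\E[L]=\E[R]=0$, $\E[R^2]\le\binom m2p$, and $\Var[S_m]\le m(m-1)^2\sigma^2+\binom m2p$.
\end{restatable}

\begin{restatable}{lemma}{lemBatch}\label{lem:batch}
For $m\ge2$, $\Pr\left[\,\left|S_m/\binom m2-p\right|\ge\eps p\,\right]\le4(a+b)/m$.
\end{restatable}

\begin{restatable}{lemma}{lemFirst}\label{lem:first}
Let $M=\min\{m:S_m>0\}$. Then $\Pr[M>1/\sqrt p\,]\ge1/2$, and $\E[M^r]=O(p^{-r/2})$ for $1\le r\le4$.
\end{restatable}

\subsection{Top-level algorithm}

The full form of Theorem \ref{thm:main} has an error parameter $\eta$.

\begin{restatable}{lemma}{lemTop}\label{lem:top}
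For $0<\eta\le1/3$, the output of $\Estimate(\eta;\mu,\eps)$ (Algorithm \ref{alg:top}) lies in $[0,1]$, has mean $p$, and belongs to $(1\pm\eps)p$ with probability at least $1-\eta$. The expected number of samples is $O((a+b)/\eta)$.
\end{restatable}

\subsection{Finding an advice}

The advice has to be small on average, and large enough with some constant probability.

\begin{restatable}{lemma}{lemAdvice}\label{lem:advice}
Let $N$ be the output of $\Advice(\mu,\eps)$ (Algorithm \ref{alg:advice}).
\begin{itemize}
\item $N\ge2$, and the procedure draws at most $3N$ samples.
\item $\E[N]=O(a+b)$.
\item $N\ge(a+b)/513$ with probability at least $1/32$.
\end{itemize}
\end{restatable}

\subsection{Lower bounds}

An algorithm \emph{separates} $\mu$ from a family $\cF$ if it accepts $\mu$ with probability at least $2/3$, and accepts each $\nu\in\cF$ with probability at most $1/3$. It may depend on $\mu$ and may stop adaptively. Its \emph{cost} is its expected number of samples on input $\mu$. Let $\cF_\eps$ be the family of discrete distributions $\nu$ with $\bigl|\|\nu\|_2^2-p\bigr|\ge\eps p$. As in \cite{Ada26}, these may give mass to elements outside $\Omega$.

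\begin{restatable}{lemma}{lemLowA}\label{lem:lba}
For $\eps\le1/16$, separating $\mu$ from $\cF_\eps$ costs $\Omega(a)$.
\end{restatable}

\begin{restatable}{lemma}{lemLowB}\label{lem:lbb}
For $\eps\le1/16$, separating $\mu$ from $\cF_\eps$ costs $\Omega(b)$.
\end{restatable}

\begin{restatable}{lemma}{lemLowEst}\label{lem:lbest}
Let $\eps\le1/2$. Suppose that on every discrete distribution $\nu$, an algorithm outputs a number in $(1\pm\eps)\|\nu\|_2^2$ with probability at least $2/3$. Then its cost on $\mu$ is $\Omega(a+b)$.
\end{restatable}

Some restriction on $\eps$ is necessary here, since the output $0$ is always accurate when $\eps=1$.

\section{Elementary tools for the upper bound}\label{sec:tools}

\lemSplit*
\begin{proof}
Define a symmetric function $h$ by
\begin{equation}\label{eq:h}
\mathbf 1[x=y]=p+g(x)+g(y)+h(x,y).
\end{equation}
Summing over pairs gives $R=\sum_{i<j}h(X_i,X_j)$. We have $\E[g(X)]=0$, and $\E[h(x,X)]=\mu(x)-p-g(x)=0$ for every $x$. Hence the variables $g(X_i)$ and $h(X_i,X_j)$, for $i<j$, have mean zero. They are also pairwise uncorrelated: of any two, one involves a sample that the other does not, and averaging over that sample first gives zero.

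Squaring \eqref{eq:h} at $(X_1,X_2)$ and taking expectations now gives $\E[h(X_1,X_2)^2]=p-p^2-2\sigma^2\le p$. Therefore $\E[R^2]\le\binom m2p$. Finally, $\E[L^2]=m(m-1)^2\sigma^2$ and $\Var[S_m]=\E[L^2]+\E[R^2]$.
\end{proof}

\lemBatch*
\begin{proof}
We may assume $m\ge a$, since otherwise the bound exceeds $1$. By Chebyshev's inequality and Lemma \ref{lem:split}, the probability is at most
\[
\frac{m(m-1)^2\sigma^2+\binom m2p}{\binom m2^2\eps^2p^2}
=\frac{4b}m+\frac{2a^2}{m(m-1)}
\le\frac{4b}m+\frac{4a^2}{m^2}
\le\frac{4(a+b)}m.\qedhere
\]
\end{proof}

\lemFirst*
\begin{proof}
The first $\lfloor1/\sqrt p\rfloor$ samples form at most $1/(2p)$ pairs. By the union bound, they contain a collision with probability at most $1/2$.

For the moments we use independent blocks, as in \cite{Ada26}. Let $\ell=\lceil16/\sqrt p\,\rceil$. Lemma \ref{lem:batch} with $\eps=1$ gives $\Pr[S_\ell=0]\le4(1/\sqrt p+t_\mu)/\ell\le1/2$. If $M>j\ell$, then each of the first $j$ blocks of $\ell$ samples is free of collisions, so $\Pr[M>j\ell]\le2^{-j}$. Thus $\E[M^r]\le\ell^r\sum_{j\ge0}(j+1)^r2^{-j}=O(p^{-r/2})$.
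\end{proof}

\section{Top-level algorithm}\label{sec:top}

The algorithm adds up independent copies of the advice and draws one batch of that size.

\begin{algorithm}[H]
\caption{$\Estimate(\eta;\mu,\eps)$}\label{alg:top}
\begin{algorithmic}[1]
\State Run $\Advice(\mu,\eps)$ independently $k=\lceil2^{18}/\eta\rceil$ times, obtaining $N_1,\ldots,N_k$.
\State Draw $n=\lceil N_1+\cdots+N_k\rceil$ fresh samples.
\State Return their collision count divided by $\binom n2$.
\end{algorithmic}
\end{algorithm}

\lemTop*
\begin{proof}
By Lemma \ref{lem:advice}, we have $n\ge2$, the algorithm draws at most $4n$ samples, and $\E[n]=O(k(a+b))=O((a+b)/\eta)$. The output lies in $[0,1]$. Since the last batch is fresh, the output has mean $p$ conditioned on any value of $n$, and so it is unbiased.

Let $B$ be the number of indices $i$ with $N_i\ge(a+b)/513$. By Lemma \ref{lem:advice}, $B$ is binomial with mean at least $k/32$. Since $\Var[B]\le\E[B]$, Chebyshev's inequality gives $\Pr[B<k/64]\le4/\E[B]\le128/k$. If $B\ge k/64$, then $n\ge k(a+b)/(64\cdot513)$. Applying Lemma \ref{lem:batch} conditioned on $N_1,\ldots,N_k$, the total error probability is at most
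\[
\frac{128}k+\frac{4\cdot64\cdot513}k\le\frac{2^{18}}k\le\eta.\qedhere
\]
\end{proof}

The following observation is not needed for Theorem \ref{thm:main}. It removes the bias of a median by a rare random correction, in the spirit of \cite{RG15}.

\begin{observation}\label{obs:log}
For $0<\eta\le1/3$, there is an unbiased, possibly negative, estimate that lies in $(1\pm\eps)p$ with probability at least $1-\eta$ and uses $O((a+b)\log(1/\eta))$ samples in expectation.
\end{observation}
\begin{proof}
Let $r$ be the least odd integer with $r\ge18\ln(2/\eta)$. Let $Z_1,\ldots,Z_r$ be independent outputs of $\Estimate(1/3;\mu,\eps)$, and let $W$ be their median. By the additive Chernoff bound, $\Pr[W\notin(1\pm\eps)p]\le e^{-2r(1/6)^2}\le\eta/2$. Using an independent coin, return $W+(2/\eta)(Z_1-W)$ with probability $\eta/2$, and $W$ otherwise. The mean is $\E[Z_1]=p$, and the error probability is at most $\eta$.
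\end{proof}

\section{Finding an advice}\label{sec:advice}

\begin{algorithm}[H]
\caption{$\Advice(\mu,\eps)$}\label{alg:advice}
\begin{algorithmic}[1]
\State Sample until some element repeats. Let $M$ be the number of samples, and let $m=\lceil M/\eps\rceil$.
\State Draw two fresh batches of size $m$, and let $S$ and $S'$ be their collision counts.
\State Return $N=m\left(1+\eps^2(S-S')^2\right)$.
\end{algorithmic}
\end{algorithm}

The next lemma says that a large $\sigma^2$ makes two batches disagree with constant probability. We prove it at the end of the section.

\begin{restatable}[Technical lemma]{lemma}{lemGap}\label{lem:gap}
Fix $m\ge2$, and let $S$ and $S'$ be independent copies of $S_m$. With probability at least $1/16$,
\[
m^3\sigma^2\le32(S-S')^2+512\,m^2p.
\]
\end{restatable}

\lemAdvice*
\begin{proof}
The procedure draws $M+2m$ samples, and $2\le M\le m\le N$. This proves the first item.

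For the second item, Lemma \ref{lem:split} and \eqref{eq:ab} give
\[
\E[N\mid m]=m+2\eps^2m\Var[S\mid m]
\le m+\eps^2m^3p+2\eps^2m^4\sigma^2
=m+a\left(\frac ma\right)^3+2b\left(\frac ma\right)^4 .
\]
Since $m/a\le2M\sqrt p$, the first four moments of $m/a$ are $O(1)$ by Lemma \ref{lem:first}. Hence $\E[N]=O(a+b)$.

For the third item, Lemma \ref{lem:first} shows that $m\ge a$ with probability at least $1/2$. Condition on any such $m$. With probability at least $1/16$, the inequality of Lemma \ref{lem:gap} holds. Multiplying it by $\eps^2a^4/m^3$, and using \eqref{eq:ab} and $a\le m$, we get
\[
b\le32\,\frac{a^4}{m^3}\,\eps^2(S-S')^2+512\,\frac{a^2}m
\le32\,m\,\eps^2(S-S')^2+512\,m\le512N .
\]
Together with $a\le m\le N$, this gives $a+b\le513N$.
\end{proof}

\subsection{Deferred proof of the technical lemma}

\lemGap*
\begin{proof}
Apply Lemma \ref{lem:split} to both batches, and write $S-S'=D+(R-R')$ with $D=L-L'$. Let $\beta=m\sqrt p$, and let $\rho$ be the standard deviation of $D$, so that
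\[
\rho^2=2m(m-1)^2\sigma^2\ge m^3\sigma^2/2 .
\]
If $\rho\le16\beta$, then $m^3\sigma^2\le512\,m^2p$ and we are done. Assume that $\rho>16\beta$.

The variable $D$ is a sum of $2m$ independent terms $\xi_i$ of mean zero, and $|\xi_i|\le\beta$ because $|g|\le\sqrt p$. Hence
\[
\E[D^4]=\sum_i\E[\xi_i^4]+3\sum_{i\ne j}\E[\xi_i^2]\E[\xi_j^2]\le\beta^2\rho^2+3\rho^4\le4\rho^4 .
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac34\rho^2\le\E\bigl[D^2\,\mathbf 1[|D|\ge\rho/2]\bigr]\le2\rho^2\sqrt{\Pr[|D|\ge\rho/2]},
\]
so $\Pr[|D|\ge\rho/2]\ge9/64$. On the other hand, $\E[(R-R')^2]=2\E[R^2]\le\beta^2$, and Chebyshev's inequality gives $\Pr[|R-R'|\ge\rho/4]\le16\beta^2/\rho^2\le4/64$.

Therefore $|S-S'|\ge\rho/4$ with probability at least $5/64>1/16$. In this event, $m^3\sigma^2\le2\rho^2\le32(S-S')^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Tools for the lower bound}

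We use two standard arguments: Le Cam's method, adapted to expected cost, and Ingster's second-moment bound for mixtures (see \cite{IS03}).

\begin{lemma}\label{lem:lecam}
Let $\nu$ be a random member of $\cF$, let $z\ge0$, and let $q=\lfloor z\rfloor$. If $\dtv(\E[\nu^q],\mu^q)\le1/6$, then separating $\mu$ from $\cF$ costs at least $z/6$.
\end{lemma}
\begin{proof}
Consider the event that the algorithm accepts after at most $q$ samples. It depends only on the first $q$ samples and the algorithm's coins. Its probability is at most $1/3$ under each member of $\cF$, and hence at most $1/2$ under $\mu$. Since $\mu$ is accepted with probability at least $2/3$, the algorithm draws at least $q+1>z$ samples from $\mu$ with probability at least $1/6$.
\end{proof}

A \emph{perturbation} is a bounded function $f:\Omega\to[-1,\infty)$ with $\sum_x\mu(x)f(x)=0$. It defines a distribution $\nu_f=(1+f)\mu$, for which
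\begin{equation}\label{eq:norm}
\|\nu_f\|_2^2=p+2\sum_x\mu(x)^2f(x)+\sum_x\mu(x)^2f(x)^2 .
\end{equation}

\begin{lemma}\label{lem:mixture}
Let $f$ and $f'$ be independent copies of a random perturbation. If $\E[e^{q\langle f,f'\rangle}-1]\le1/9$, then $\dtv(\E[\nu_f^q],\mu^q)\le1/6$.
\end{lemma}
\begin{proof}
The density of the mixture with respect to $\mu^q$ is $\Lambda=\E_f\prod_{i=1}^q(1+f(X_i))$, which has mean $1$. Since $1+\langle f,f'\rangle=\langle1+f,1+f'\rangle\ge0$,
\[
\E[\Lambda^2]=\E\bigl[(1+\langle f,f'\rangle)^q\bigr]\le\E\bigl[e^{q\langle f,f'\rangle}\bigr].
\]
The distance is $\frac12\E|\Lambda-1|\le\frac12\sqrt{\E[\Lambda^2]-1}\le1/6$.
\end{proof}

Following \cite{BC17}, we also use the distribution $\mu_\gamma$ that returns a fixed new element with probability $\gamma$, and a sample from $\mu$ otherwise. It satisfies
\begin{equation}\label{eq:new}
\|\mu_\gamma\|_2^2=(1-\gamma)^2p+\gamma^2,\qquad\dtv(\mu_\gamma^q,\mu^q)\le q\gamma .
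\end{equation}

\section{An \texorpdfstring{$\Omega(1/(\eps\|\mu\|_2))$}{Omega(a)} lower bound}

\lemLowA*
\begin{proof}
We apply Lemma \ref{lem:lecam} with $q=\lfloor a/500\rfloor$. If $p>1/8$, take $\nu=\mu_\eps$. By \eqref{eq:new}, $\|\nu\|_2^2\le(1-2\eps+9\eps^2)p\le(1-\eps)p$, and the distance is at most $q\eps\le1/(500\sqrt p)<1/6$.

Now let $p\le1/8$. Draw independent uniform signs $s(x)\in\{-1,1\}$, and put
\[
\bar s=\sum_x\mu(x)s(x),\qquad f_s(x)=2\sqrt\eps\,(s(x)-\bar s).
\]
This is a perturbation, since it has mean zero and $|f_s|\le4\sqrt\eps\le1$. Call $s$ \emph{good} if $|\bar s|\le1/2$ and $\sum_x\mu(x)^2f_s(x)\ge0$. As $\E[\bar s^2]=p$, the first condition holds with probability at least $1-4p\ge1/2$. Replacing $s$ by $-s$ preserves this condition and negates $f_s$, so $s$ is good with probability at least $1/4$. For a good $s$ we have $|f_s|\ge\sqrt\eps$ everywhere, and \eqref{eq:norm} gives $\|\nu_{f_s}\|_2^2\ge(1+\eps)p$.

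It remains to verify the hypothesis of Lemma \ref{lem:mixture} for $f_s$ conditioned on $s$ being good. For independent unconditioned $s$ and $s'$, let
\[
Y=q\langle f_s,f_{s'}\rangle=\sum_xc_xs(x),\qquad c_x=4\eps q\,\mu(x)\,(s'(x)-\bar s').
\]
The coefficients depend only on $s'$, and $|c_x|\le8\eps q\,\mu(x)$. Using $\cosh u\le e^{u^2/2}$,
\[
\E[e^{2Y}]=\E\prod_x\cosh(2c_x)\le e^{128\eps^2q^2p}\le e^{128/500^2}<1+36^{-2}.
\]
Also $\E[e^Y]\ge e^{\E[Y]}=1$, so $\E[(e^Y-1)^2]\le36^{-2}$. Both $s$ and $s'$ are good with probability at least $1/16$. By the Cauchy--Schwarz inequality,
\[
\E\bigl[e^Y-1\bigm| s,s'\text{ are good}\bigr]\le\sqrt{16\,\E[(e^Y-1)^2]}\le1/9.\qedhere
\]
\end{proof}

\section{An \texorpdfstring{$\Omega(t_\mu/\eps^2)$}{Omega(b)} lower bound}

\lemLowB*
\begin{proof}
If $t_\mu<\eps$, then $b<1/\eps\le a$ and Lemma \ref{lem:lba} applies. Otherwise let $f=\eps g/(t_\mu p)$, which is a perturbation because $g\ge-p$. From $\langle g,g\rangle=t_\mu p^2$ we get
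\[
\sum_x\mu(x)^2f(x)=\langle g+p,f\rangle=\eps p,\qquad\langle f,f\rangle=\eps^2/t_\mu=1/b .
\]
By \eqref{eq:norm}, $\|\nu_f\|_2^2\ge(1+2\eps)p$. For $q=\lfloor b/10\rfloor$ we have $e^{q\langle f,f\rangle}-1\le e^{1/10}-1<1/9$. Lemmas \ref{lem:mixture} and \ref{lem:lecam} show that the cost is at least $b/60$.
\end{proof}

Finally, we pass from testing to estimation.

\lemLowEst*
\begin{proof}
Accept when the output lies in $(1\pm\eps)p$. This separates $\mu$ from all $\nu$ for which $(1\pm\eps)\|\nu\|_2^2$ is disjoint from $(1\pm\eps)p$. If $\eps\le1/48$, these include $\cF_{3\eps}$, and Lemmas \ref{lem:lba} and \ref{lem:lbb} apply with $3\eps$ in place of $\eps$.

If $1/48<\eps\le1/2$, then $a+b=O(1/\sqrt p)$, and the intervals are disjoint whenever $\|\nu\|_2^2\ge4p$ or $\|\nu\|_2^2\le p/4$. Apply Lemma \ref{lem:lecam} with $z=1/(12\sqrt p)$. For $p\le1/4$, the distribution $\nu=\mu_{2\sqrt p}$ meets the requirements by \eqref{eq:new}. For $p>1/4$ we have $q=0$, so the uniform distribution on $16$ elements does.
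\end{proof}

\end{document}
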